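\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\title{Rotation-induced condensation in planar continuous helicity gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an ideal gas of classical particles with continuous helicity in three-dimensional Minkowski space without the slow rotation approximation. The partition function in a circular container is obtained in closed form for all admissible angular velocities. We show that the curve on which Malev, Kaparulin and Levin placed a first-order transition exists and is unique for all values of the parameters, but that it is not a coexistence curve. The rotating states with negative angular momentum turn out to be stable. We then prove that the gas has a phase transition of another kind at fixed total angular momentum. Below a critical value the gas stops rotating, and a single soft particle carries the whole excess. The transition is continuous. It has a logarithmic singularity in a container of fixed size and is of second order in the thermodynamic limit at fixed density.
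\end{abstract}

\section{Introduction}\label{sec:I}

Among the unitary irreducible representations of the Poincar\'e group there are massless ones with nonzero continuous helicity $\sigma$ \cite{BW}. The corresponding classical particle in three-dimensional Minkowski space was constructed in \cite{GKL}, and its trajectories were described in \cite{KLR}. The rotating ideal gas of such particles was introduced in \cite{KM}, where it was found that the gas can rotate in only one direction. Its phase structure was studied by Malev, Kaparulin and Levin \cite{MKL}, whose paper is, to our knowledge, the only work on this question. They expanded the partition function to second order in the angular velocity and compared the chemical potential of the rotating gas with that of a non-rotating phase, which was assigned zero angular momentum. This gave a first-order transition, metastable rotating states below it, and a range of parameters in which rotation is impossible.

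In this study we determine the phase structure of the gas exactly. We first prove that the equality of chemical potentials used in \cite{MKL} has exactly one nonzero solution at every temperature, radius and helicity. The range without rotation is therefore a product of the expansion. We also find that the first-order interpretation cannot be kept: the gas at rest has the nonzero angular momentum $J_c=-c\sigma/2\theta$ per particle, where $\theta$ is the temperature, and the assumed phase with zero angular momentum does not exist. Our main result is that a rotating and a non-rotating phase do exist when the angular momentum $J$ is the control parameter. For $J>J_c$ the gas rotates rigidly. For $J<J_c$ it stays at rest, and the excess $N(J-J_c)$ condenses on one of the $N$ particles. We obtain the free energy, the asymptotic partition function and the distribution of particles in both phases.

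Condensation of a conserved quantity on one degree of freedom is well known in mass transport models \cite{BBJ,GSS,EMZ} and for sums of heavy-tailed random variables \cite{AL,BBY}. A single-rotor condensate of angular momentum was recently described in a different, interacting model \cite{ZL}. The general mechanism belongs to these works. What we add is that it operates in the free continuous helicity gas, and that it survives at fixed density, where the weight of the heavy tail tends to zero as $N$ grows.

The paper is arranged as follows. Section~\ref{sec:TP} gives the exact thermodynamic potential. Section~\ref{sec:ST} treats the curve of equal chemical potentials and the stability of rotating states. Section~\ref{sec:PT} proves the existence of the phase transition and finds its order. The conclusion collects the results and their limitations.

\section{Thermodynamic potential}\label{sec:TP}

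The gas occupies a disc of radius $R$ and area $V=\pi R^2$. The momentum $P^\mu$ and the total angular momentum $j^\mu$ of a particle obey $(P,P)=0$ and $(P,j)=\sigma>0$, with signature $(-,+,+)$. We solve these conditions in terms of a position $\boldsymbol r$ and a spatial momentum $\boldsymbol p$ of norm $p$:
\begin{equation}\label{j}
P^\mu=(p,\boldsymbol p)\,,\qquad
j^0=\boldsymbol r\times\boldsymbol p-\frac{\sigma}{2p}\,,\qquad
j^i=-p\,\epsilon^{ik}r^k+\frac{\sigma p^i}{2p^2}\,.
\end{equation}
Here $\boldsymbol r\times\boldsymbol p=\epsilon^{ik}r^ip^k$. The shift $X^i=r^i-\sigma\epsilon^{ik}p^k/2p^3$ gives $j^0=\boldsymbol X\times\boldsymbol p$ and $j^i=-p\,\epsilon^{ik}X^k+\sigma p^i/p^2$. These functions and $P^\mu$ close the Poincar\'e algebra when $\boldsymbol X,\boldsymbol p$ are canonical, because the field $\epsilon^{ik}p^k/p^2$ has zero curl. The shift has unit Jacobian, so the Liouville measure is $d\Gamma=d^2r\,d^2p/(2\pi\hbar)^2$. As in the massive case \cite{KL}, the one-particle partition function in a container with angular velocity $\omega$ is
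\begin{equation}\label{Z0}
Z_0(\theta,\omega)=\int_{r\le R}\exp\Big(-\frac{cp-\omega j^0}{\theta}\Big)d\Gamma\,,\qquad
Z_0(\theta,0)=\frac{\theta^2V}{2\pi c^2\hbar^2}\,.
\end{equation}
The integral converges for $0\le\omega<c/R$. For $\omega<0$ it diverges at small $p$, which is the partial non-rotation found in \cite{KM}.

We use the dimensionless quantities
\begin{equation}\label{par}
q=\frac{cp}{\theta}\,,\qquad t=\frac{\boldsymbol r\times\boldsymbol p}{Rp}\,,\qquad \rho=\frac rR\,,\qquad
u=\frac{\omega R}{c}\,,\qquad \eta=\frac{c^2\sigma}{2\theta^2R}\,.
\end{equation}
The parameters of \cite{MKL} are $x=\eta u$ and $\ln A=2\gamma-1/2-\eta^{-2}$, where $\gamma$ is Euler's constant. Angle brackets denote the average over the gas at rest. In this average $q$ has density $qe^{-q}$. It is independent of $t$ and $\rho$, which are a Cartesian coordinate and the radius of a uniformly distributed point of the unit disc. In particular, $t$ has density $w(t)=(2/\pi)\sqrt{1-t^2}$, taken to be zero for $|t|>1$. The dimensionless angular momentum of a particle is
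\begin{equation}\label{Y}
Y=\frac{cj^0}{\theta R}=qt-\frac{\eta}{q}\,,\qquad \langle Y\rangle=-\eta\,.
\end{equation}
Integration over $q$ gives
\begin{equation}\label{z}
z(u,\eta)\equiv\frac{Z_0(\theta,\omega)}{Z_0(\theta,0)}=\langle e^{uY}\rangle
=\Big\langle\frac{F\big(\eta u(1-ut)\big)}{(1-ut)^2}\Big\rangle\,,
\end{equation}
where
\begin{equation}\label{F}
F(\xi)=\int_0^\infty q\,e^{-q-\xi/q}dq=2\xi K_2(2\sqrt\xi)
=1-\xi-\frac{\xi^2}{2}\Big(\ln\xi+2\gamma-\frac32\Big)+o(\xi^2)\,.
\end{equation}

Let us relate this to the integral (4) of \cite{MKL}, which is written in terms of a comoving momentum $\tilde{\boldsymbol p}$. The substitution $\tilde{\boldsymbol p}=\boldsymbol p\,(1-ut)/\sqrt{1-u^2\rho^2}$ turns its exponent exactly into that of (\ref{Z0}). The two integrals thus differ only by the Jacobian $(1-ut)^2/(1-u^2\rho^2)$, and the normalized partition function of \cite{MKL} is
\begin{equation}\label{zt}
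\tilde z(u,\eta)=\Big\langle\frac{F\big(\eta u(1-ut)\big)}{1-u^2\rho^2}\Big\rangle\,.
\end{equation}
The expansion (\ref{F}) gives $-\ln\tilde z=x+\frac12x^2\ln Ax+o(x^2)$, in agreement with \cite{MKL}. For $z$ the term $\eta^{-2}$ in $\ln A$ is multiplied by $3/2$. The Gibbs ensemble is described by $z$, but in the next section we treat both functions, so that the comparison does not depend on the measure.\footnote{The spin term of $j^0$ printed in Eq.~(2) of \cite{MKL} has a different coefficient. We use the one contained in their distribution function, on which their thermodynamics is based. The coefficient reflects the choice of the position that is confined by the wall. Any other nonzero value gives the same results for $z$ after a rescaling of $\sigma$ and, possibly, a reflection.}

The function $z$ can be found in closed form. Averaging over $t$ first, we have
\begin{equation}\label{zI}
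z=\frac2u\int_0^\infty I_1(uq)\,e^{-q-x/q}dq\,.
\end{equation}
We use formula 6.653.1 of \cite{GR},
\[
\int_0^\infty\exp\Big(-\frac\tau2-\frac{a^2+b^2}{2\tau}\Big)I_1\Big(\frac{ab}{\tau}\Big)\frac{d\tau}{\tau}=2I_1(a)K_1(b)\,,\qquad 0<a<b\,.
\]
For $\tau=2x/q$ and $a,b=\sqrt{x(s+u)}\mp\sqrt{x(s-u)}$, its left side is $\int_0^\infty I_1(uq)e^{-sq-x/q}dq/q$. The integral in (\ref{zI}) is minus the $s$-derivative of this expression at $s=1$. There we have $\partial_sa=-a/(2\sqrt{1-u^2})$ and $\partial_sb=b/(2\sqrt{1-u^2})$. With $aI_1'=aI_0-I_1$ and $bK_1'=-bK_0-K_1$, this yields
\begin{equation}\label{exact}
z=\frac{2\big[aI_0(a)K_1(b)+bI_1(a)K_0(b)\big]}{u\sqrt{1-u^2}}\,,\qquad
a,b=\sqrt{\eta u}\,\big(\sqrt{1+u}\mp\sqrt{1-u}\big)\,.
\end{equation}
In the limit $\eta\to0$ we get
\begin{equation}\label{z00}
z(u,0)=\frac{2}{\sqrt{1-u^2}\,\big(1+\sqrt{1-u^2}\big)}\,,\qquad
\tilde z(u,0)=\frac1{u^2}\ln\frac{1}{1-u^2}\,.
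\end{equation}

We set $\psi=\ln z$ and $\tilde\psi=\ln\tilde z$, and denote $u$-derivatives by primes. The grand potential is $\Omega=-\theta Z_0e^{\mu/\theta}$. Hence the chemical potential and the specific angular momentum and entropy are
\begin{equation}\label{muJS}
\mu=\mu_0-\theta\psi\,,\qquad J=\frac{\theta R}{c}\,\psi'\,,\qquad
S=3-\frac{\mu_0}{\theta}+\psi-2\eta\,\partial_\eta\psi\,,
\end{equation}
where $\mu_0=-\theta\ln[Z_0(\theta,0)/N]$. Formulas (\ref{exact}) and (\ref{muJS}) hold up to the light-speed limit $u=1$.

\section{Stability of rotating states}\label{sec:ST}

The analysis rests on the following properties. \emph{For every $\eta\ge0$ the function $\psi$ is analytic on $0<u<1$, and}
\begin{equation}\label{prop}
\psi(0)=0\,,\qquad\psi'(+0)=-\eta\,,\qquad\psi''>0\,,\qquad\lim_{u\to1}\psi=+\infty\,.
\end{equation}
\emph{The same is true of $\tilde\psi$.}

Analyticity follows from (\ref{z}) and (\ref{zt}), because $F$ is analytic for $\operatorname{Re}\xi>0$ and the disc is compact. The first two relations follow from $F(0)=1$, $F'(0)=-1$ and $\langle t\rangle=0$, since $F'$ is continuous on $[0,\infty)$. The function $F$ decreases, so $z(u,\eta)\ge F(2\eta)\,z(u,0)$, and likewise for $\tilde z$. Together with (\ref{z00}) this gives the last relation. The quantity $\psi''$ is positive because it is the variance of $Y$ in the rotating gas.

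For $\tilde\psi''$ another argument is needed, since the measure depends on $u$. We write $\tilde z$ as the disc average of $\int_0^\infty e^{\varphi}dq$. For $t\ge0$ we use (\ref{F}) as it stands:
\begin{gather*}
\varphi=\ln q-q-\frac{\eta u(1-ut)}{q}-\ln(1-u^2\rho^2)\,,\\
\varphi''=\frac{2\eta t}{q}+\frac{\rho^2}{(1+u\rho)^2}+\frac{\rho^2}{(1-u\rho)^2}\,.
\end{gather*}
For $t<0$ we first rescale $q\to(1-ut)q$:
\begin{gather*}
\varphi=\ln q+2\ln(1-ut)-(1-ut)q-\frac{\eta u}{q}-\ln(1-u^2\rho^2)\,,\\
\varphi''=-\frac{2t^2}{(1+u|t|)^2}+\frac{\rho^2}{(1+u\rho)^2}+\frac{\rho^2}{(1-u\rho)^2}\,.
\end{gather*}
In both cases $\varphi''>0$ for $\rho>0$. In the second case this is because $|t|\le\rho$ implies $|t|/(1+u|t|)\le\rho/(1+u\rho)<\rho/(1-u\rho)$. Now $\tilde\psi''$ is the mean of $\varphi''$ plus the variance of $\varphi'$, both taken with the normalized weight $e^\varphi$. It is therefore positive, and (\ref{prop}) is proved.

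It follows that $\psi'$ maps $(0,1)$ one-to-one onto $(-\eta,\infty)$. The rotational susceptibility $\partial J/\partial\omega$ is always positive, and $J$ grows with $\omega$ from
\begin{equation}\label{Jc}
J_c=-\frac{c\sigma}{2\theta}
\end{equation}
to infinity. For $\eta>0$ it vanishes at one point $u_0$, where $\psi$ has its negative minimum.

The condition of equal chemical potentials used in \cite{MKL} is $\tilde\psi=0$. By (\ref{prop}), \emph{it has exactly one root $\tilde u_1\in(0,1)$ for every $\eta>0$, and $\psi=0$ has exactly one root $u_1\in(0,1)$.} The slow rotation approximation gives two nonzero roots for $\ln A<-1$ and none for $\ln A>-1$. We see that both the additional root and the threshold $\ln A=-1$ are artifacts of the expansion.

At fixed $u$, the functions $z$ and $\tilde z$ decrease strictly with $\eta$, from a value above one to zero. Hence both roots increase strictly from $0$ to $1$ as $\eta$ runs from $0$ to $\infty$. The corresponding angular velocity thus falls with temperature and grows with helicity over the whole range of parameters. For small $u$ and $\eta$ we have $z-1=\frac34u^2(1+o(1))-\eta u(1+o(1))$, and the same for $\tilde z$ with $\frac12$ in place of $\frac34$. Therefore
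\begin{equation}
\tilde u_1\simeq2\eta\,,\qquad u_1\simeq\frac43\eta\,,\qquad\eta\to0\,.
\end{equation}
The first formula is the high temperature limit of the curve of \cite{MKL}. For $\eta\to\infty$ and $u\to1$, the large-argument asymptotics of the Bessel functions in (\ref{exact}) gives $z\simeq\sqrt{8\eta}\,e^{-d}/d$, where $d=b-a=2\sqrt{\eta u(1-u)}$. In terms of the Lambert function,
\begin{equation}
1-u_1\simeq\frac{W_0^2(\sqrt{8\eta})}{4\eta}\,,\qquad\eta\to\infty\,.
\end{equation}

It remains to decide whether two phases coexist on this curve. Let $f_0=-(\theta/N)\ln[Z_0(\theta,0)^N/N!]$ be the specific free energy of the gas at rest. Take any $N$-particle distribution with finite specific energy $E$, entropy $S$ and angular momentum $J$. Its relative entropy with respect to the Gibbs distribution is non-negative, which gives the Gibbs inequality
\begin{equation}\label{var}
E-\theta S-\omega J\ \ge\ f_0-\theta\psi(u)\,,\qquad0\le u<1\,.
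\end{equation}
Equality holds only for the Gibbs distribution. The rotating state is thus the unique global minimum at every $\omega>0$. This includes the states with $J<0$, which were regarded as metastable in \cite{MKL}.

Setting $u=u_0$ in (\ref{var}), we find that every state with $J=0$ has
\begin{equation}
E-\theta S\ \ge\ f_0+\theta|\psi(u_0)|\ >\ f_0\,.
\end{equation}
So no state has both zero angular momentum and the free energy of the gas at rest. The gas at rest itself has $J=J_c$ by (\ref{Y}). Isotropy does not force this value to vanish, because $j^0$ is invariant under rotations of the plane. In a rotating container, the left side of (\ref{var}) for the gas at rest exceeds the equilibrium value by $\theta(\psi+\eta u)$. By (\ref{prop}) this is positive for all $0<u<1$, also with $\tilde\psi$ in place of $\psi$. We conclude that \emph{the curve $u_1$ is not a coexistence curve, and there is no equilibrium phase transition for $0<\omega<c/R$.}

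\section{Phase transition and condensed states}\label{sec:PT}

No value of $\omega$ produces $J<J_c$, although such values are mechanically allowed. To describe them we fix the total angular momentum $NJ$, which is conserved in a smooth circular container. The partition function at fixed $\theta$ and $J$ is
\begin{equation}\label{QN}
Q_N=\frac1{N!}\int\delta\Big(\sum_kj^0_k-NJ\Big)\prod_ke^{-cp_k/\theta}d\Gamma_k
=e^{-Nf_0/\theta}\,\frac{c}{\theta R}\,g_N(Ny)\,,\qquad y=\frac{cJ}{\theta R}\,.
\end{equation}
Here $g_N$ is the probability density of $Y_1+\dots+Y_N$ in the gas at rest.

We let $N\to\infty$ at fixed $y$ and allow the parameter in (\ref{Y}) to depend on $N$. We assume only that
\begin{equation}\label{etaN}
\eta_N\to\eta\in[0,\infty)\,,\qquad\eta_N\ge N^{-m}\ \text{ for some fixed $m\ge0$ and all large $N$}.
\end{equation}
This covers a container of fixed size, where $\eta_N=\eta>0$. It also covers the limit at fixed density, where $R\propto\sqrt N$ and $\eta_N\propto N^{-1/2}$. Our main result is the following description of the two phases.

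\medskip\noindent
\textbf{Rotating phase, $y>-\eta$.} \emph{Let $u$ and $u_N$ solve $\psi'(u,\eta)=y$ and $\psi'(u_N,\eta_N)=y$. Then}
\begin{equation}\label{rot}
g_N(Ny)=\frac{e^{-N[u_Ny-\psi(u_N,\eta_N)]}}{\sqrt{2\pi N\psi''(u,\eta)}}\,\big(1+o(1)\big)\,.
\end{equation}
\emph{Any fixed number of particles become independent and have the Gibbs distribution with $\omega R/c=u$. Moreover, $\max_k|Y_k|/N\to0$ in probability.}

\medskip\noindent
\textbf{Non-rotating phase, $y<-\eta$.} \emph{Let $\Delta=-\eta-y$. Then}
\begin{equation}\label{cond}
g_N(Ny)=\frac{\eta_N^2}{N^2\Delta^3}\,\big(1+o(1)\big)\,.
\end{equation}
\emph{With probability tending to one, exactly one particle has}
\begin{equation}\label{soft}
Y=-N\Delta\,\big(1+o(1)\big)\,,\qquad q=\frac{\eta_N}{N\Delta}\,\big(1+o(1)\big)\,.
\end{equation}
\emph{The total variation distance between the joint distribution of the other $N-1$ particles and that of the ideal gas at rest tends to zero.}

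\medskip
For fixed $\eta_N$ these statements are of the type known for sums of heavy-tailed variables \cite{EMZ,AL}. We give a direct proof that covers all of (\ref{etaN}). It uses exponential tilting \cite{Feller} and truncation \cite{Nagaev}. Below, $C$ denotes constants that do not depend on $N$.

We begin with the one-particle density $g=g_1$. Integration over $t$ gives
\begin{equation}\label{g}
g(Y)=\int_0^\infty e^{-q}\,w\Big(\frac Yq+\frac{\eta_N}{q^2}\Big)dq\ \le\ \frac2\pi\min\big(1,e^{-Y}\big)\,,
\end{equation}
since the integrand vanishes for $q<Y$. Now let $Y=-L$ with $L$ large. The region $q\ge L/2$ contributes at most $(2/\pi)e^{-L/2}$. In the region $q<L/2$ we integrate over $q$ first. The equation $tq^2+Lq=\eta_N$ has exactly one root there for each $t\in[-1,1]$, because its left side increases from zero to at least $L^2/4$. This root satisfies $q\le2\eta_N/L$, and hence
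\begin{equation}\label{root}
q=\frac{\eta_N}{L}\big(1+O(L^{-2})\big)\,.
\end{equation}
Its contribution to $g$ is $\int w(t)\,q^3e^{-q}(\eta_N+tq^2)^{-1}dt$. Therefore, uniformly for bounded $\eta_N$,
\begin{equation}\label{tail}
g(-L)=\frac{\eta_N^2}{L^3}\big(1+O(L^{-1})\big)+O(e^{-L/2})\,.
\end{equation}
The power tail comes from soft particles, whose spin term $-\sigma/2p$ is large while their energy is small.

Consider first $y>-\eta$. By (\ref{g}), the function $\psi'$ is jointly continuous for $0<u<1$ and $\eta\ge0$. It increases strictly in $u$, so $u_N\to u$. The density $h(Y)=g(Y)e^{u_NY}/z(u_N,\eta_N)$ has mean $y$, and its $N$-fold convolution satisfies
\begin{equation}\label{tilt}
g_N(Ny)=z(u_N,\eta_N)^N\,e^{-Nu_Ny}\,h^{*N}(Ny)\,.
\end{equation}
By (\ref{g}), $h\le Ce^{-\kappa|Y|}$ with $\kappa>0$ independent of $N$, and $h$ converges pointwise to a density with variance $\psi''(u,\eta)$. The characteristic functions $\hat h(k)$ therefore converge uniformly and have bounded third derivatives and bounded $L^2$ norms. It follows that there are $k_0>0$ and $\beta<1$ such that, for large $N$, $|\hat h|\le e^{-\psi''k^2/4}$ for $|k|\le k_0$ and $|\hat h|\le\beta$ for $|k|>k_0$. In the Fourier inversion formula for $h^{*(N-n)}$ with fixed $n$, the region $|k|>k_0$ then contributes $O(\beta^N)$. In the remaining region we rescale $k\to k/\sqrt N$ and use dominated convergence. The result is
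\[
h^{*(N-n)}\big(Ny+O(1)\big)=\frac{1+o(1)}{\sqrt{2\pi N\psi''(u,\eta)}}\,,\qquad\sup h^{*(N-n)}\le\frac C{\sqrt N}\,.
\]
For $n=0$, this and (\ref{tilt}) prove (\ref{rot}). The joint distribution of $n$ particles is the product of their Gibbs distributions at $u_N$, multiplied by
\[
h^{*(N-n)}(Ny-Y_1-\dots-Y_n)\big/h^{*N}(Ny)\,.
\]
This ratio is bounded and tends to one, which proves the asymptotic independence. It also shows that, for any $\alpha>0$, the probability of $\max_k|Y_k|>\alpha N$ is at most $CNe^{-\kappa\alpha N}$.

Consider now $y<-\eta$. We choose $B$ with $B\Delta>2m+3$ and put
\[
\alpha=\frac1{4B}<\Delta\,,\qquad\lambda=\frac{B\ln N}{N}\,,\qquad\text{so that}\quad e^{\lambda\alpha N}=N^{1/4}.
\]
A particle is called exceptional if $Y<-\alpha N$. We first show that configurations without such particles are negligible. The elementary inequality $e^\xi\le1+\xi+|\xi|^{3/2}\max(1,e^\xi)$ gives
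\[
e^{-\lambda Y}\le1-\lambda Y+N^{1/4}|\lambda Y|^{3/2}\qquad\text{for }Y\ge-\alpha N\,.
\]
The right side is also positive for $Y<-\alpha N$. The average $\langle|Y|^{3/2}\rangle$ is bounded, because $\langle q^{-3/2}\rangle=\sqrt\pi$. Hence
\[
M\equiv\int_{-\alpha N}^\infty g(Y)e^{-\lambda Y}dY\le1+\lambda\eta_N+CN^{1/4}\lambda^{3/2}=1+\lambda\eta_N+o(N^{-1})\,.
\]
In the convolution integral for $g_N(Ny)$ we insert the factor $e^{\lambda Ny}\prod_ke^{-\lambda Y_k}$, which equals one. The variable removed by the delta function gives a factor $ge^{-\lambda Y}\le N^{1/4}$, and the other variables give at most $M^{N-1}$. The contribution of these configurations is thus at most
\begin{equation}\label{none}
N^{1/4}e^{\lambda Ny}M^{N-1}\le CN^{1/4}e^{\lambda N(y+\eta_N)}=N^{1/4-B\Delta+o(1)}=o\big(\eta_N^2N^{-2}\big)\,.
\end{equation}

Next, let the first particle be exceptional, and let $\Sigma=Y_2+\dots+Y_N$. We define
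\[
T=\frac{(N\Delta)^3}{\eta_N^2}\,g(Ny-\Sigma)\quad\text{if }\ Ny-\Sigma<-\alpha N\,,\qquad T=0\quad\text{otherwise}.
\]
For $L\ge\alpha N$ the exponential term in (\ref{tail}) is negligible, by (\ref{etaN}). So $T$ is bounded uniformly in $N$. The law of large numbers, applied separately to $\sum q_kt_k$ and $\sum1/q_k$, shows that $\Sigma/N\to-\eta$ in the gas at rest. Then $(Ny-\Sigma)/N\to-\Delta$, and $T\to1$ in probability. Let $\chi$ be the indicator of the event that none of the particles $2,\dots,N$ is exceptional. Markov's inequality gives $\langle1-\chi\rangle\le CN(\alpha N)^{-3/2}\to0$. Consequently $T$ and $T\chi$ both tend to one in mean.

There are $N$ choices of the exceptional particle. The contributions to $g_N(Ny)$ therefore satisfy
\[
\text{exactly one exceptional}=\frac{N\eta_N^2}{(N\Delta)^3}\langle T\chi\rangle\,,\qquad
\text{at least one exceptional}\le\frac{N\eta_N^2}{(N\Delta)^3}\langle T\rangle\,.
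\]
Together with (\ref{none}), this proves (\ref{cond}) and shows that there is exactly one exceptional particle with probability tending to one. Given that it is the first one, the other particles have density $T\chi/\langle T\chi\rangle$ with respect to the gas at rest. This density tends to one in mean, which is convergence in total variation. In particular, $Y_1=Ny-\Sigma=-N\Delta(1+o(1))$. At this value of $Y_1$ the region $q\ge L/2$ has negligible relative weight in (\ref{tail}), so (\ref{root}) gives the second formula in (\ref{soft}). This completes the proof.

We turn to the thermodynamic consequences. In both limits of interest, the specific free energy $f=-(\theta/N)\ln Q_N$ satisfies $f-f_0\to\theta\Phi(y)$, where
\begin{equation}\label{Phi}
\Phi(y)=\begin{cases}0\,,&y<-\eta\,,\\ uy-\psi(u,\eta)\ \text{ with }\ \psi'(u,\eta)=y\,,&y>-\eta\,.\end{cases}
\end{equation}
We extend $\Phi$ to $y=-\eta$ by continuity. The angular velocity $\omega=\partial f/\partial J=(c/R)\,d\Phi/dy$ is zero in the first phase and equals $cu/R$ in the second. It never becomes negative, however large the negative angular momentum is. This explains the partial non-rotation of \cite{KM}: an excess of angular momentum in the forbidden direction goes into one particle, at a cost that is only a power of $N$.

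In a container of fixed size, the phase boundary $y=-\eta$ is the hyperbola
\begin{equation}\label{line}
\theta J=-\frac{c\sigma}{2}\,,
\end{equation}
which does not depend on $R$. A gas with $J\ge0$ rotates at all temperatures. A gas with $J<0$ rotates below $\theta_c=c\sigma/2|J|$ and condenses on heating above $\theta_c$. By (\ref{soft}), the momentum of the condensed particle and its share of the total angular momentum are
\begin{equation}
p\simeq\frac{\sigma}{2N(J_c-J)}\,,\qquad\frac{j^0}{NJ}\to1-\frac{\theta_c}{\theta}\,.
\end{equation}

To find the order of the transition, we use $Y^2=q^2t^2-2\eta t+\eta^2/q^2$. As $u\to0$, the first two terms give bounded contributions to $\langle Y^2e^{uY}\rangle$, while
\[
\langle q^{-2}e^{uY}\rangle=\Big\langle2K_0\big(2\sqrt{\eta u(1-ut)}\big)\Big\rangle=\ln\frac1u+O(1)\,.
\]
Since $z=1+O(u)$ and $\psi'$ stays bounded, we obtain $\psi''=\eta^2\ln(1/u)+O(1)$. One integration gives $\delta=x\ln(1/x)+O(x)$ for the reduced distance from the boundary, $\delta=1-J/J_c=1+y/\eta$. As $\delta\to+0$, it follows that
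\begin{equation}\label{crit}
\omega\simeq\frac{2\theta^2}{c\sigma}\,\frac{\delta}{\ln(1/\delta)}\,,\qquad
\Phi\simeq\frac{\delta^2}{2\ln(1/\delta)}\,,\qquad
\frac{\partial J}{\partial\omega}\simeq\frac{c^2\sigma^2}{4\theta^3}\ln\frac1\delta\,.
\end{equation}
Both $\partial_y\Phi=u$ and $\partial_\eta\Phi=-\partial_\eta\psi=O(u)$ vanish on the boundary. Hence the angular velocity and the entropy are continuous, and there is no latent heat. The rotational susceptibility diverges logarithmically, and $\partial^3f/\partial J^3$ is unbounded. A logarithm of this kind is characteristic of a cubic tail \cite{EMZ}.

At fixed density we have $\eta=0$, and the boundary lies at $y=0$. Formula (\ref{z00}) gives the equation of state of the rotating phase explicitly:
\begin{equation}
y=\frac{u\,\big(1+2\sqrt{1-u^2}\big)}{(1-u^2)\big(1+\sqrt{1-u^2}\big)}\,.
\end{equation}
Near the transition,
\begin{equation}\label{second}
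\Phi=0\quad(y\le0)\,,\qquad\Phi=\frac{y^2}{3}+O(y^4)\quad(y>0)\,.
\end{equation}
The second derivative of $\Phi$ jumps from $0$ to $2/3$, so the transition is of second order in the Ehrenfest sense. It occurs for any $\sigma>0$, however small, although $\eta_N\to0$. For $\sigma=0$ the function $\psi$ is even and analytic on $-1<u<1$, and there is no singularity at $y=0$. The limits $\sigma\to0$ and $N\to\infty$ therefore do not commute.

\section{Conclusion}\label{sec:C}

We have obtained the equilibrium thermodynamics of the planar continuous helicity gas for all admissible angular velocities. The partition function is given by (\ref{exact}). The curve of equal chemical potentials found in \cite{MKL} extends uniquely and monotonically to all parameter values, but the free energy is analytic across it, and all rotating states are stable. The rotating and non-rotating phases are separated instead by the line (\ref{line}) in the ensemble with fixed angular momentum. In the non-rotating phase, one soft particle carries a macroscopic angular momentum while the others form the ideal gas at rest. The transition has the logarithmic singularity (\ref{crit}) in a fixed container and the second-order singularity (\ref{second}) at fixed density.

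These results concern the classical model, with the wall acting on the position (\ref{j}) that underlies the distribution function of \cite{KM,MKL}. They depend on this choice, since a wall acting on the canonical coordinate $\boldsymbol X$ would remove the spin term altogether. The reduced wavelength of the condensed particle exceeds $R$ when $N(J_c-J)>\sigma R/2\hbar$, and a physical realization would then need a quantum treatment. We have not studied that regime, the finite-size window around the critical line, or the time needed to form the condensate.

\end{document}
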